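\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amssymb}
\nolinenumbers
\hideLIPIcs

\newcommand{\GF}{\square\lozenge}
\newcommand{\cm}[1]{\mathsf{#1}}
\newcommand{\src}{\mathit{src}}
\newcommand{\tgt}{\mathit{tgt}}
\newcommand{\pos}{\mathit{pos}}
\newcommand{\Live}{\mathit{Live}}
\newcommand{\Bad}{\mathit{Bad}}
\newcommand{\mach}{\mathcal{M}}
\newcommand{\restate}[2]{\medskip\noindent\textbf{Restatement of #1.} \emph{#2}}

\title{Distributed Synthesis from Local Specifications under Fairness}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Logic and verification}
\keywords{distributed synthesis, local specifications, fairness, assume-guarantee specifications, GR(1), undecidability}

\begin{document}
\maketitle

\begin{abstract}
A standard way around the undecidability of distributed synthesis is to give each process a \emph{local} specification, which mentions only the variables that the process reads or writes. Liveness requirements, however, can usually be met only if the inputs of \emph{all} processes are fair. In this paper, we show that such assumptions destroy decidability. Synthesis is undecidable for two communicating processes with local GR(1) guarantees, even if we assume only that one private input bit of each process is set infinitely often. The same holds for the synthesis of finite-state implementations, and some realizable specifications need infinite memory. Two assumptions are necessary for this: if one of the two local assumptions is a safety property, synthesis is decidable and finite-state implementations suffice. From these results we obtain a complete classification of the two-process architectures for which synthesis from local assumptions and guarantees is decidable.
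\end{abstract}

\section{Introduction}

Distributed synthesis asks for one program per process such that the programs together satisfy a temporal specification, although each of them sees only part of the input. Pnueli and Rosner \cite{PR90} showed that the problem is undecidable for two processes with independent inputs. In fact, it is undecidable whenever two processes have incomparable information \cite{FS05}. The proofs use specifications that compare the private variables of two processes step by step. Madhusudan and Thiagarajan \cite{MT01} therefore proposed \emph{local} specifications, i.e., conjunctions $G_1\land\dots\land G_n$ in which $G_i$ mentions only the variables of process $i$. This restriction makes further architectures decidable. The decidable ones have been classified, first without cycles \cite{MT01} and then in general \cite{FP14}. Among them is the basic setting of a protocol: two processes that each read a private input and send messages to each other.

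Both classifications leave out assumptions that are shared between processes. To see why these are needed, consider a producer and a consumer. The producer can offer an item only after its supplier has delivered one (input $a_1$). The consumer can take an item only after its device has become ready (input $a_2$). Each has the local goal of completing infinitely many transfers. The local specification $(\GF a_1\to G_1)\land(\GF a_2\to G_2)$ is unrealizable, because each goal depends on the input of the \emph{other} process. The intended specification is
\begin{equation}\label{eq:fair}
(\GF a_1\land\GF a_2)\;\to\;(G_1\land G_2).
\end{equation}
This is the shape of specification used in GR(1) synthesis \cite{BJPPS12}. It is not a conjunction of local formulas, but it cannot compare private variables step by step either. To the best of our knowledge, it has been open whether synthesis from such specifications is decidable, even for two processes.

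\subparagraph{Undecidability}
We show that realizability of \eqref{eq:fair} is undecidable. From a two-counter machine we build a specification that is realizable iff the machine does not reject. It has a finite-state solution iff, in addition, the counters stay bounded. Our assumptions speak only about inputs, so the processes cannot win by falsifying them.

\subparagraph{Private Histories as Counters}
Many private histories of a process are compatible with the same public history. We call them \emph{threads}. A play contains only one thread of each process, but a strategy must be correct on all of them. We store a counter as the number of threads on which the local specification is in a given state. The difficulty is that a strategy is free to behave identically on different threads, which would merge them. This is where fairness comes in. We let the environment punish process~1 for repeatedly failing to stay apart from a thread of process~2, and vice versa. By alternating between the two processes, we obtain arbitrarily many threads that stay apart forever.

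\subparagraph{Decidability}
The alternation needs a liveness assumption on both sides. If one assumption is a safety property, we show that the threads of that process \emph{can} be merged without looking into the future. Synthesis then reduces to Church's problem.

\subparagraph{Contributions}
Our results are the following:
\begin{itemize}
\item We prove that realizability and finite-state realizability of \eqref{eq:fair} are undecidable for two communicating processes with local GR(1) guarantees (Theorem~\ref{thm:main}).
\item We show that such specifications can require infinite memory. Hence no decomposition into local $\omega$-regular contracts is complete (Corollary~\ref{cor:memory}).
\item We prove that synthesis is decidable, with finite-state solutions, if one of the two assumptions is a safety property (Theorem~\ref{thm:dec}).
\item We classify all two-process architectures, both for assumptions on the inputs and for arbitrary local assumptions (Theorem~\ref{thm:class}).
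\end{itemize}
Complete proofs are given in the appendix.

\section{Preliminaries}

In this section we fix the model and recall three classical results.

\subparagraph{Processes and Strategies}
An \emph{interface} consists of finite non-empty alphabets: $C$ for the common input and, for $i\in\{1,2\}$, $X_i$ for the private input, $M_i$ for the messages and $Y_i$ for the private output of process $i$. An alphabet with one letter is \emph{trivial}. The \emph{public alphabet} is $\Pi=C\times M_1\times M_2$. The \emph{local alphabet} of process $i$ is $\Lambda_i=\Pi\times X_i\times Y_i$. A word over $\Lambda_i$ lies \emph{over} its projection to $\Pi$.

A \emph{strategy} for process $i$ is a function $f_i:\Lambda_i^*\times C\times X_i\to M_i\times Y_i$. In each round the environment picks $c,x_1,x_2$. Process $i$, with local history $h$, answers $(m_i,y_i)=f_i(h,c,x_i)$, and the letter $((c,m_1,m_2),x_i,y_i)$ is appended to $h$. A message can thus be used by its receiver from the next round on. A strategy is \emph{finite-state} if it depends on $h$ only through the state that a deterministic finite automaton reaches on $h$.

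A finite or infinite word over $\Lambda_i$ \emph{follows} $f_i$ if each of its letters carries the answer of $f_i$. The \emph{plays} of $(f_1,f_2)$ are exactly the pairs $(\rho_1,\rho_2)$ of infinite words over the same public word such that each $\rho_i$ follows $f_i$. The same holds for finite prefixes of plays.

\subparagraph{Specifications}
A \emph{specification} is a tuple $\Phi=(A_1,A_2,G_1,G_2)$ of $\omega$-regular languages $A_i,G_i\subseteq\Lambda_i^\omega$, given by automata or LTL formulas. A play satisfies $\Phi$ if $\rho_1\in A_1$ and $\rho_2\in A_2$ together imply $\rho_1\in G_1$ and $\rho_2\in G_2$. A pair of strategies \emph{realizes} $\Phi$ if all its plays satisfy $\Phi$. We call $A_i$ an \emph{input assumption} if it depends only on the projection to $C\times X_i$. We call it a \emph{safety property} if it contains every word all of whose prefixes can be extended to a word in $A_i$.

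\subparagraph{Automata and Games}
The $\omega$-regular languages are effectively closed under Boolean operations and projection, and each is recognised by a deterministic parity automaton (DPA) \cite{GTW02}. A sequence of colours is \emph{accepting} if the largest colour that occurs infinitely often is even. For $\lambda:\Sigma^*\to\Gamma$ and $\pi\in\Sigma^\omega$ we write $\lambda[\pi]$ for the word $\lambda(\epsilon)\lambda(\pi_0)\lambda(\pi_0\pi_1)\cdots$.

\begin{theorem}[\cite{EJ91,Z98}]\label{thm:positional}
Consider a parity game with finitely many colours on a countable graph. A player who wins from a vertex has a winning strategy that depends only on the current vertex.
\end{theorem}

\begin{theorem}[\cite{BL69}]\label{thm:church}
Given an $\omega$-regular $V\subseteq(\Sigma\times\Gamma)^\omega$, one can decide if some $\lambda:\Sigma^*\to\Gamma$ satisfies $(\pi,\lambda[\pi])\in V$ for all $\pi\in\Sigma^\omega$. If so, one can construct a finite automaton that computes such a $\lambda$.
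\end{theorem}

\subparagraph{Counter Machines}
A two-counter machine $\mach$ has a finite set of states $Q$, with an initial state $q_0$ and halting states $\cm{acc}$ and $\cm{rej}$. Every other state carries one instruction on a counter $k\in\{1,2\}$. The \emph{increment} $(\cm{inc}\ k,q')$ adds one to counter $k$ and goes to $q'$. The \emph{decrement} $(\cm{dec}\ k,q',q'')$ subtracts one and goes to $q'$ if counter $k$ is positive, and goes to $q''$ otherwise. Both counters start at zero. Without loss of generality, $q_0$ carries an increment. The \emph{size} of a configuration is the sum of its counters, and $\mach$ is \emph{bounded} if the sizes along its run are bounded. Since these machines simulate Turing machines, acceptance and rejection are recursively inseparable:

\begin{theorem}[\cite{Kleene52,Minsky67}]\label{thm:minsky}
No decidable set of two-counter machines contains all accepting machines and no rejecting machine.
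\end{theorem}

\section{Synthesis with Two Fairness Assumptions}\label{sec:undec}

In this section we present our main result. A \emph{GR(1) guarantee} is a formula $\theta\land\square\psi\land\bigwedge_r\GF g_r$, where $\theta$ and the $g_r$ speak about one letter and $\psi$ about two consecutive letters.

\begin{theorem}\label{thm:main}
Consider two processes without a common input, and specifications $(\GF a_1\land\GF a_2)\to(G_1\land G_2)$ in which $a_i$ is a private input bit and $G_i$ a local GR(1) guarantee of process $i$. Realizability and realizability by finite-state strategies are both undecidable.
\end{theorem}

It is convenient to use a common input first and to remove it at the end.

\subsection{The Specification}\label{sec:spec}

Fix a machine $\mach$. If $q$ carries $(\cm{inc}\ k,q')$, let $\src(q)=0$ and $\tgt(q)=k$. If $q$ carries $(\cm{dec}\ k,q',q'')$, let $\src(q)=k$ and $\tgt(q)=0$. Intuitively, the environment runs $\mach$ on a row of cells labelled $0$, $1$ or $2$. Counter $k$ is the number of cells labelled $k$, and a step relabels one cell from $\src(q)$ to $\tgt(q)$. The environment addresses the $\ell$th cell by sending $\ell$ ticks. The guarantee of a process tracks at most one cell, and the process reports the address of that cell by raising a flag.

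\subparagraph{Interface}
The private input of process $i$ is the bit $a_i$. If $a_i=1$, we say that the process gets a \emph{request}. Its private output is a bit, the \emph{flag}. Its messages are $\cm{go}$ and $\cm{stop}$. The common input is a \emph{command} from
\[C=\{\cm{tick},\cm{move},\cm{zero},\cm{grow}_1,\cm{grow}_2,\cm{reset},\cm{test}_1,\cm{test}_2\}.\]
A play is \emph{fair} if both processes get infinitely many requests. It \emph{ends} in the first round in which some process \emph{stops}, i.e., sends $\cm{stop}$.

\subparagraph{Monitor}
The guarantee of process $i$ is defined by a deterministic monitor with states $(q,s,z)$. Here $q\in Q$ is the \emph{control state}, $s\in\{\bot,0,1,2\}$ is the \emph{label}, and $z\in\{\cm{ahead},\cm{here},\cm{past}\}$. The initial state is $(q_0,\bot,\cm{ahead})$. The process is \emph{free} if $s=\bot$ and \emph{placed} otherwise.

The command $\cm{move}$ is enabled if $q$ is not halting, $\cm{zero}$ if $q$ carries a decrement, and $\cm{grow}_j$ if $q$ carries an increment. The other commands are always enabled. From now on, \emph{a disabled command is read as $\cm{reset}$}. All conditions below refer to the monitor state at the beginning of the round. In a given round, process $i$ is
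\begin{itemize}
\item \emph{selected} if the command is $\cm{move}$, $z=\cm{here}$ and $s=\src(q)$,
\item \emph{hit} if the command is $\cm{test}_i$, $s\neq\bot$ and $z\neq\cm{past}$,
\item \emph{renewed} if it gets a request and is not hit.
\end{itemize}
The monitor updates its state in three steps. \textbf{(1)} It updates $q$ and $s$ according to Table~\ref{tab:monitor}. \textbf{(2)} If the process is renewed, it sets $s:=\bot$. \textbf{(3)} On a tick, $\cm{ahead}$ becomes $\cm{here}$ if the flag is raised and stays $\cm{ahead}$ otherwise, while $\cm{here}$ and $\cm{past}$ become $\cm{past}$. On any other command, $z:=\cm{ahead}$. The control state depends only on the commands, so it is the same in both monitors.

\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|}
\hline
command & update & message rule for process $i$\\\hline
$\cm{tick}$ & none & $m_1=m_2$; stops only if $s=\bot$ or $z\neq\cm{ahead}$\\
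$\cm{move}$ & $q:=q'$; $s:=\tgt(q)$ if selected & $m_1=m_2$; stops only if not selected\\\hline
$\cm{zero}$ & $q:=q''$ & stops iff $s=\src(q)$\\
$\cm{grow}_j$ & $q:=q_0$; $s:=0$ if $s\ne\bot$ or $j=i$ & stops iff $s=0$\\
$\cm{reset}$ & $q:=q_0$; $s:=0$ if $s\neq\bot$ & does not stop\\
$\cm{test}_i$ & none & does not stop\\
$\cm{test}_{3-i}$ & none & stops iff $s=\bot$ or $z=\cm{ahead}$\\\hline
\end{tabular}
\caption{The monitor of process $i$. The states $q'$ and $q''$ are those in the instruction of $q$.}\label{tab:monitor}
\end{table}

\subparagraph{Guarantees}
The guarantee $G_i$ requires the message rule in every round, up to and including the one in which the play ends. If the play never ends, it also requires:
\begin{description}
\item[(L1)] Process $i$ is renewed infinitely often.
\item[(L2)] Infinitely many commands differ from $\cm{tick}$.
\item[(L3)] Infinitely often, the command is $\cm{grow}_1$ or $\cm{grow}_2$, or process $i$ gets a request in a round that is not rejecting. A round is \emph{rejecting} if $q=\cm{rej}$ and the command is $\cm{reset}$.
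\end{description}
Let $\Phi_\mach$ be the specification $(\GF a_1\land\GF a_2)\to(G_1\land G_2)$. Each $G_i$ is recognised by a deterministic automaton over $\Lambda_i$ with three B\"uchi conditions.

\begin{proposition}\label{prop:reduction}
$\Phi_\mach$ is realizable iff $\mach$ does not reject. It is realizable by finite-state strategies iff $\mach$ does not reject and is bounded.
\end{proposition}

We treat the two directions in turn.

\subsection{The Intended Solution}\label{sec:honest}

Both processes store the control state $q$, the number $\ell$ of ticks since the last other command, and a list of labelled cells, which is initially empty. These data depend only on the commands, so the two copies agree. In addition, each process runs its monitor, and a placed process remembers which cell it \emph{occupies}. They react to the commands as follows.
\begin{itemize}
\item $\cm{tick}$: If $\ell$ equals the length of the list, both stop. Otherwise $\ell$ increases by one, and a process raises its flag iff it occupies the $\ell$th cell.
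\item $\cm{move}$: If $\ell\geq1$ and the $\ell$th cell has label $\src(q)$, this label becomes $\tgt(q)$. Otherwise both stop.
\item $\cm{zero}$: All cells with label $\src(q)$ are deleted.
\item $\cm{grow}_j$: All cells with label $0$ are deleted, the others are relabelled $0$, and a new cell with label $0$ is appended on the right. If process $j$ is free, it enters the new cell.
\item $\cm{reset}$: All cells are relabelled $0$.
\end{itemize}
Tests do not change the list. A renewed process leaves its cell. Apart from the two cases above, a process stops only when Table~\ref{tab:monitor} obliges it to.

The environment can cheat by issuing $\cm{zero}$ or $\cm{grow}_j$ at the wrong time, but each such error costs it a cell. Making errors cost a conserved resource is a standard device for reset nets and lossy counter machines \cite{DFS98,Mayr03}.

\begin{lemma}\label{lem:honest}
If $\mach$ does not reject, these strategies realize $\Phi_\mach$. If $\mach$ is bounded, they are finite-state.
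\end{lemma}

\subsection{Chains of Threads}\label{sec:chains}

For the converse, fix an arbitrary pair $(f_1,f_2)$ that realizes $\Phi_\mach$. We have to recover the cells from these strategies.

An \emph{$i$-thread on} $u\in C^*$ is a word over $\Lambda_i$ that follows $f_i$, has the commands $u$, and contains only the message $\cm{go}$. A thread is determined by $u$ and its requests. We speak of its label, and call it free or placed, according to its monitor state. It \emph{continues} with a further command and request bit if $f_i$ answers $\cm{go}$, and we then keep the same name for the longer thread. A \emph{crowd} is a finite family of threads on the same word that contains a $1$-thread and a $2$-thread. It may contain several copies of one thread, and these may later get different requests.

Call $u$ \emph{settled} if it does not end in $\cm{tick}$. The \emph{position} $\pos(h)$ of a thread $h$ on a settled word is the least $\ell$ such that $h$ continues for $\ell$ ticks without requests and raises its flag in the last of them. It is $\infty$ if there is no such $\ell$.

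\begin{lemma}\label{lem:position}
Let $h$ be a placed member of a crowd on a settled word. Then $\pos(h)$ is finite, and all members of the crowd continue for $\pos(h)$ ticks without requests.
\end{lemma}

\begin{definition}
Let $h_1,\dots,h_k$ be placed threads on a settled word $u$, where $h_r$ is a $1$-thread for odd $r$ and a $2$-thread for even $r$. A \emph{continuation} extends them to threads $h'_1,\dots,h'_k$ on a common settled word $uv$, with $v$ possibly empty, such that none of them is renewed during $v$. The sequence $(h_1,\dots,h_k)$ is a \emph{chain} if $\pos(h'_1)<\dots<\pos(h'_k)$ holds in every continuation.
\end{definition}

Every continuation of a chain is again a chain. The members of a chain can be addressed one at a time, so they can serve as cells.

\begin{lemma}\label{lem:simulation}
Let a crowd consist of a chain of length $k$ and some free threads. Suppose that the control state is $q_0$ and all members of the chain have label $0$. Let $(q,n_1,n_2)$ be a configuration that $\mach$ reaches without exceeding size $k$. Then the crowd continues, without requests and using only $\cm{tick}$, $\cm{move}$ and $\cm{zero}$, to a settled word with control state $q$ on which exactly $n_1$ members have label $1$ and exactly $n_2$ have label $2$.
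\end{lemma}

The central step is that long chains exist.

\begin{lemma}\label{lem:chains}
If $\mach$ reaches a configuration of size $k\geq1$, some crowd contains a chain of length $k$.
\end{lemma}

The idea is as follows. Given a chain $(h_1,\dots,h_k)$, we run $\mach$ until it needs another cell, and then place a thread $g$ of the process that does not own $h_k$. If the result is not a chain, there is a future in which $\pos(g)\leq\pos(h_k)$. We move to this future and issue a test at the position of $h_k$. No thread stops, and $h_k$ is hit, so it can take a request without being renewed. We then renew $g$ and try again. If every attempt failed, $h_k$ and $g$ would form a fair play that violates (L1). Each single extension resembles the construction of a locking sequence in inductive inference \cite{BB75}. Our tests are arranged so that all earlier threads survive it, which allows us to iterate.

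If $\mach$ is unbounded, Lemma~\ref{lem:chains} yields arbitrarily many threads that need different memory states. If $\mach$ rejects, we use a sufficiently long chain to repeat its run forever, which violates (L3). This gives Proposition~\ref{prop:reduction}.

\subsection{Removing the Common Input}

Process~1 can read the commands privately and be required to pass them on.

\begin{lemma}\label{lem:forward}
From $\Phi_\mach$ one can compute a specification of the form in Theorem~\ref{thm:main} that is realizable iff $\Phi_\mach$ is, and likewise for finite-state strategies.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:reduction} and Lemma~\ref{lem:forward}, an accepting machine yields a specification with a finite-state solution, and a rejecting machine yields one with no solution. A decision procedure for either problem would contradict Theorem~\ref{thm:minsky}.
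\end{proof}

\begin{corollary}\label{cor:memory}
Some specification of the form in Theorem~\ref{thm:main} is realizable, but not by finite-state strategies. It is not implied by any realizable conjunction of two local $\omega$-regular properties.
\end{corollary}
\begin{proof}
Take a machine that increments forever. The second claim holds because every realizable conjunction of two local properties has a finite-state solution (Theorem~\ref{thm:dec} below).
\end{proof}

\section{Synthesis with One Liveness Assumption}\label{sec:dec}

In this section we show that both fairness assumptions in Theorem~\ref{thm:main} are needed.

\begin{theorem}\label{thm:dec}
Realizability of $(A_1,A_2,G_1,G_2)$ is decidable if $A_2$ is a safety property or $X_2$ is trivial. In these cases, every realizable specification has a finite-state solution, which can be computed.
\end{theorem}

Only two sets of public words matter about a strategy $f_2$. Let $\Live(f_2)$ be the set of $\pi\in\Pi^\omega$ such that some word in $A_2$ lies over $\pi$ and follows $f_2$. Define $\Bad(f_2)$ in the same way, with $A_2\setminus G_2$ in place of $A_2$. Then $(f_1,f_2)$ realizes the specification iff every $\rho_1\in A_1$ that follows $f_1$, with public word $\pi$, satisfies
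\begin{equation}\label{eq:split}
\pi\notin\Bad(f_2)\qquad\text{and}\qquad\pi\in\Live(f_2)\Rightarrow\rho_1\in G_1 .
\end{equation}
We may therefore replace $f_2$ by any strategy for which neither set is larger.

Let $\mathcal D$ be a DPA for $A_2\setminus G_2$ with state set $D$. Call a history \emph{viable} if it is a prefix of a word in $A_2$. After taking a product, we may assume that the state of $\mathcal D$ tells whether the history is viable. A strategy for process~2 is \emph{merged} if it depends on the history only through its public word and the state of $\mathcal D$.

To merge a strategy, we let it imitate one history for each public word and state. We pick the history that looks most likely to be accepted by $\mathcal D$, according to the following order. It is a parity version of the lexicographic comparison of runs known from B\"uchi automata \cite{MS95,KW08}. A sequence of words \emph{converges} to an infinite word if it eventually agrees with that word at each position.

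\begin{lemma}\label{lem:order}
For every $d$ there are total preorders $\preceq_d$ on the sets $\{0,\dots,d\}^m$, $m\in\mathbb N$, with the following property. Let $\chi\in\{0,\dots,d\}^\omega$ be accepting. Let $(u_n)_{n\geq n_0}$ be words with $|u_{n+1}|=|u_n|+1$ and $u_n\chi_n\preceq_d u_{n+1}$ for all $n\ge n_0$. Then some subsequence of $(u_n)$ converges to an accepting word.
\end{lemma}

\begin{lemma}\label{lem:merge}
Let $A_2$ be a safety property or $X_2$ be trivial. For every $f_2$ there is a merged strategy $f'_2$ with $\Live(f'_2)\subseteq\Live(f_2)$ and $\Bad(f'_2)\subseteq\Bad(f_2)$.
\end{lemma}

A merged strategy is a labelling of the tree $\Pi^*$ over a finite alphabet. Relative to this labelling, condition \eqref{eq:split} is $\omega$-regular. By Theorem~\ref{thm:positional}, process~1 can then be described by a second such labelling, and Theorem~\ref{thm:church} decides if suitable labellings exist.

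\section{A Classification of Two-Process Architectures}\label{sec:class}

We can now determine where the border of decidability lies. An \emph{architecture} states which of the alphabets $C,X_1,X_2,M_1,M_2$ may be non-trivial. We accordingly say that it has a common input, a private input for process $i$, or a channel out of process $i$.

\begin{theorem}\label{thm:class}
Fix a two-process architecture.
\begin{enumerate}
\item For input assumptions, realizability is undecidable iff both processes have a private input and both channels are present.
\item For arbitrary local assumptions, realizability is undecidable iff both processes have a private input and, in addition, there is a common input or both channels are present.
\end{enumerate}
In the undecidable cases, finite-state realizability is also undecidable. In the other cases, every realizable specification has a finite-state solution.
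\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
& no assumptions & input assumptions & local assumptions\\\hline
$\le 1$ channel, no common input & decidable & decidable & decidable\\
$\le 1$ channel, common input & decidable & decidable & undecidable\\
two channels & decidable & undecidable & undecidable\\\hline
\end{tabular}
\caption{Synthesis from local guarantees when both processes have a private input.}
\end{table}

The second row includes processes that do not communicate at all. Here the environment carries the messages: each process assumes that the common input correctly repeats its own previous output.

\section{Related Work}

Distributed synthesis from global specifications is decidable when the processes are ordered by their information \cite{PR90,KV01}, and undecidable in the presence of an information fork \cite{FS05}. Later work relaxed the hierarchy \cite{BMB18}, restricted the logic \cite{CHOP13}, or let an adversary choose the communication links \cite{BBFGNS26}. The specifications in these works can relate the private variables of different processes within a round. Ours relate them only through the implication in \eqref{eq:fair}.

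\subparagraph{Local Specifications}
The closest results are those of Madhusudan and Thiagarajan \cite{MT01} and of Fridman and Puchala \cite{FP14}, which concern conjunctions of local properties. Theorem~\ref{thm:dec} extends the two-process case for $\omega$-regular properties by one arbitrary assumption and one safety assumption, and Theorem~\ref{thm:main} shows that a second liveness assumption is too much. Our proofs do not rely on these classifications. In asynchronous models, decidability is known for local specifications with causal memory on acyclic architectures \cite{MW14}, and for a form of fair synthesis on strongly connected networks \cite{GS13}. In those models, the specification does not restrict the content of communication. Our reduction depends on such restrictions.

\subparagraph{Assumptions and Contracts}
Assume-guarantee synthesis \cite{CH07} asks for components that remain correct when the other component is replaced, and several of its variants are undecidable under partial information \cite{BCJK15}. Negotiation procedures \cite{MMSZ20} search for a contract between two components and are sound but incomplete. Corollary~\ref{cor:memory} shows that, under input fairness, a suitable $\omega$-regular contract may fail to exist at all.

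\subparagraph{Games on Trees}
Once the strategy of one process is fixed, the other plays a game on the tree of public histories, with an objective that depends on the branch. The memory needed in games of this kind is studied by Boja\'nczyk, Casares, Manthe and Parys \cite{BCMP26}, in the context of monadic logic with Borel quantifiers. Lemma~\ref{lem:merge} is close in spirit to their positive results for special cases.

\section{Conclusion}

We have determined for which two-process architectures synthesis from local assumptions and guarantees is decidable. For two communicating processes, one fairness assumption is harmless, while two lead to undecidability and to solutions that need infinite memory. We leave open the classification for more than two processes and the exact complexity of the decidable cases.

\appendix

\section{Proofs for Sec.~\ref{sec:undec} -- Synthesis with Two Fairness Assumptions}

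\subsection{Correctness of the Intended Solution}

\restate{Lemma~\ref{lem:honest}}{If $\mach$ does not reject, the strategies of Sec.~\ref{sec:honest} realize $\Phi_\mach$. If $\mach$ is bounded, they are finite-state.}

\begin{proof}
Until the play ends, the following invariant holds. A process occupies a cell iff it is placed. If it occupies the $r$th cell, this cell has the label $s$ of its monitor, and $z$ is $\cm{ahead}$, $\cm{here}$ or $\cm{past}$ according to whether $\ell<r$, $\ell=r$ or $\ell>r$.

Indeed, ticks do not change the list, and the flag is raised at the $r$th tick. Every other command sets $\ell=0$ and $z=\cm{ahead}$. A $\cm{move}$ relabels the cell of a process iff the process is selected. The commands $\cm{reset}$ and $\cm{grow}_j$ change labels and place processes in the same way in the list and in the monitor. If the cell of a process is deleted, that process stops and the play ends.

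We also note that cells keep their relative order, and that the two processes never occupy the same cell. The latter holds because a cell is entered only when it is created, and only by the process named in the command.

\proofsubparagraph*{Message Rules}
On $\cm{tick}$ and $\cm{move}$ both processes send the same message. If they stop on a tick, then $\ell$ is the length of the list, so a placed process has $z\neq\cm{ahead}$. If they stop on a $\cm{move}$, then by the invariant neither is selected. The other rules hold by definition.

Now consider a fair play that never ends. (L2) holds because the list is finite at all times, so an unbroken sequence of ticks would end the play.

\proofsubparagraph*{Condition (L1)}
Suppose that process $i$ is renewed only finitely often, and let $j=3-i$. By fairness, $i$ is hit infinitely often. A process that is hit is placed, so from some round $t_0$ on, $i$ occupies a fixed cell $K_i$.

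Consider a later round in which $i$ is hit. Its monitor has $z\neq\cm{past}$, so the index of $K_i$ is at least $\ell$. Process $j$ does not stop on $\cm{test}_i$, so it is placed and has $z\neq\cm{ahead}$. The index of its cell is thus at most $\ell$. Hence $j$ occupies a cell to the left of $K_i$, and this is the case infinitely often.

If $j$ were renewed after $t_0$, it could afterwards enter only cells to the right of $K_i$. So $j$ is also renewed only finitely often, and it eventually occupies a fixed cell $K_j$ to the left of $K_i$. With the roles exchanged, the same argument shows that $K_i$ lies to the left of $K_j$. This is a contradiction.

\proofsubparagraph*{Condition (L3)}
Cut the play into \emph{epochs} after each $\cm{reset}$, $\cm{grow}_1$ and $\cm{grow}_2$. At the start of an epoch the control state is $q_0$ and all cells have label $0$. Let $n_k$ be the number of cells with label $k$. A $\cm{move}$ that does not end the play performs a correct increment or decrement. A $\cm{zero}$ that deletes no cell is a correct zero test. Therefore:
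\begin{equation}\label{eq:epoch}
\text{until a cell is deleted in the current epoch, $(q,n_1,n_2)$ lies on the run of $\mach$.}
\end{equation}
Suppose that (L3) fails for some process. Then only finitely many cells are created, so only finitely many are deleted. Moreover, by fairness, infinitely many rounds are rejecting. Each of them closes an epoch. Hence some epoch without deletions reaches $\cm{rej}$, and $\mach$ rejects by \eqref{eq:epoch}.

\proofsubparagraph*{Memory}
Statement \eqref{eq:epoch} holds on every play until it ends. Let all configurations on the run of $\mach$ have size at most $N$. We show by induction that the list has at most $N$ cells. Consider an epoch that starts with $n\leq N$ cells and is closed by $\cm{grow}_j$. If it deletes a cell, possibly in its last round, at most $n$ cells remain after it. Otherwise no cell has label $0$ before the last round. By \eqref{eq:epoch}, $\mach$ then reaches an increment in a configuration of size $n$, so $n+1\leq N$. Thus the list and $\ell$ range over a finite set. After the play has ended, the strategies can give constant answers.
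\end{proof}

\subsection{Properties of Arbitrary Solutions}

Let $(f_1,f_2)$ realize $\Phi_\mach$. Every finite input sequence can be extended to a fair one. The message rules therefore hold on \emph{all} plays, up to and including the round in which they end. Any $1$-thread and any $2$-thread on the same word form a prefix of a play that has not ended. So, for any choice of request bits, the members of a crowd behave as follows in the next round.
\begin{description}
\item[(F1)] On a command other than $\cm{tick}$ and $\cm{move}$, a member continues unless Table~\ref{tab:monitor} obliges it to stop.
\item[(F2)] On $\cm{tick}$ and $\cm{move}$, every member obeys its rule in Table~\ref{tab:monitor}, and all members send the same message. This is because every $1$-thread agrees with every $2$-thread, and there is at least one of each.
\end{description}

\restate{Lemma~\ref{lem:position}}{Let $h$ be a placed member of a crowd on a settled word. Then $\pos(h)$ is finite, and all members of the crowd continue for $\pos(h)$ ticks without requests.}

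\begin{proof}
Add to the crowd a copy of one of its $1$-threads and a copy of one of its $2$-threads. Issue ticks forever. Give the two copies a request in every round, and give the original members none. The copies form a fair play, which by (L2) must end, say at the $N$th tick. By (F2), all members continue for $N-1$ ticks and stop at the $N$th. The thread $h$ is still placed then, so it may stop only if $z\neq\cm{ahead}$. Hence $\pos(h)\leq N-1$.
\end{proof}

After $\ell$ ticks without requests, the monitor of a thread $h$ has $z=\cm{ahead}$, $\cm{here}$ or $\cm{past}$ according to whether $\ell$ is smaller than, equal to or larger than $\pos(h)$.

\restate{Lemma~\ref{lem:simulation}}{Let a crowd consist of a chain of length $k$ with labels $0$ and some free threads, with control state $q_0$. If $\mach$ reaches $(q,n_1,n_2)$ without exceeding size $k$, the crowd continues, without requests and using only $\cm{tick}$, $\cm{move}$ and $\cm{zero}$, to a settled word with control state $q$ on which exactly $n_1$ members have label $1$ and exactly $n_2$ have label $2$.}

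\begin{proof}
We use induction along the run of $\mach$. Since there are no requests and no $\cm{grow}$ commands, the chain remains a chain and the free threads remain free. Let $p$ be the current control state.

Suppose that the next step is a decrement on a counter that is zero. Then no member has label $\src(p)$. We issue $\cm{zero}$, and all members continue by (F1).

Otherwise some member $h$ of the chain has label $\src(p)$. For a decrement, this is because the counter is positive. For an increment, it is because the next configuration has size at most $k$. We issue $\pos(h)$ ticks, during which all members continue by Lemma~\ref{lem:position}, and then $\cm{move}$. The positions in a chain are distinct and free threads are never selected, so $h$ is the only selected member. It must not stop, so all members continue by (F2). Only the label of $h$ changes, and it becomes $\tgt(p)$.
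\end{proof}

\restate{Lemma~\ref{lem:chains}}{If $\mach$ reaches a configuration of size $k\geq1$, some crowd contains a chain of length $k$.}

\begin{proof}
The two empty histories form a crowd. The command $\cm{grow}_1$ is enabled in $q_0$, and by (F1) both threads continue with it, without requests. The $1$-thread is then placed and forms a chain of length $1$.

Now suppose that $\mach$ reaches size $k+1$, where $k\ge1$. Let $\gamma$ be the configuration just before this first happens. It has size $k$, carries an increment, and is reached without exceeding size $k$. By induction, some crowd on a word $u$ contains a chain $(h_1,\dots,h_k)$. Let $h_k$ be an $i$-thread, let $j=3-i$, and let $g$ be a copy of a $j$-thread of this crowd. We keep only the crowd $h_1,\dots,h_k,g$ and repeat the following \emph{attempt}. No requests are given except those mentioned.
\begin{enumerate}
\item Issue $\cm{reset}$, with a request for $g$. All members continue by (F1). Now $g$ is free, the control state is $q_0$, and all $h_r$ have label $0$.
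\item Use Lemma~\ref{lem:simulation} to reach $\gamma$. Now every $h_r$ has label $1$ or $2$, and $g$ is free. Issue $\cm{grow}_j$, which is enabled. No member has label $0$, so all continue by (F1). Now $g$ is placed.
\item If $(h_1,\dots,h_k,g)$ is a chain, we are done. Otherwise pass to a continuation of it in which the positions are not strictly increasing. Since $(h_1,\dots,h_k)$ is a chain, we then have $\pos(g)\leq\pos(h_k)$.
\item Issue $\pos(h_k)$ ticks. By Lemma~\ref{lem:position}, this number is finite and all members continue. Then issue $\cm{test}_i$, with a request for $h_k$. All members are placed and have position at most $\pos(h_k)$, so none has $z=\cm{ahead}$, and all continue by (F1). The thread $h_k$ has $z=\cm{here}$, so it is hit and is not renewed.
\end{enumerate}
No $h_r$ is renewed during an attempt, and the attempt ends on a settled word. So $(h_1,\dots,h_k)$ is still a chain, and the next attempt can begin.

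If no attempt succeeds in step~3, the limits of $h_k$ and $g$ form a play that never ends. It is fair, because $g$ gets a request in every step~1 and $h_k$ gets one in every step~4. But process $i$ is never renewed after $u$. This contradicts (L1).
\end{proof}

\restate{Proposition~\ref{prop:reduction}}{$\Phi_\mach$ is realizable iff $\mach$ does not reject. It is realizable by finite-state strategies iff $\mach$ does not reject and is bounded.}

\begin{proof}
Both conditions are sufficient by Lemma~\ref{lem:honest}. For the converse, let $(f_1,f_2)$ realize $\Phi_\mach$.

Suppose that $\mach$ rejects, and let $N\geq1$ be the largest size on its run. By Lemma~\ref{lem:chains}, some crowd contains a chain of length $N$. Keep this chain, together with a copy $g_1$ of a $1$-thread and a copy $g_2$ of a $2$-thread of the crowd. Repeat the following forever. Issue $\cm{reset}$ with requests for $g_1$ and $g_2$ only, which makes both free. Then use Lemma~\ref{lem:simulation} to reach the control state $\cm{rej}$. The limits of $g_1$ and $g_2$ form a fair play that never ends. It has only finitely many $\cm{grow}$ commands, and from the second repetition on, all requests occur in rejecting rounds. This contradicts (L3).

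Suppose that $\mach$ is unbounded and that $f_1$ is finite-state with $n$ states. The position of a $1$-thread depends only on the state that $f_1$ reaches on it. By Lemma~\ref{lem:chains} there is a chain of length $2n+1$. It contains $n+1$ threads of process~1 with distinct positions, which is impossible.
\end{proof}

\subsection{Forwarding the Commands}

\restate{Lemma~\ref{lem:forward}}{From $\Phi_\mach$ one can compute a specification of the form in Theorem~\ref{thm:main} that is realizable iff $\Phi_\mach$ is, and likewise for finite-state strategies.}

\begin{proof}
Process~1 gets the private input alphabet $C\times\{0,1\}$ and the messages $C\cup\{\cm{go},\cm{stop}\}$. There is no common input. The new rounds $2t$ and $2t+1$ encode the old round $t$.

The new guarantees impose the following format. In round $2t$, process~1 sends the command that it has just read, and process~2 sends $\cm{go}$. In round $2t+1$, both send $\cm{go}$ or $\cm{stop}$. Each guarantee checks the part of this format that is visible in its local word, and requires that the decoded word lies in $G_i$. The decoded round $t$ has the command sent in round $2t$, the messages and the flag of round $2t+1$, and the disjunction of the two request bits. A play in this format is fair iff the decoded play is fair.

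A solution of $\Phi_\mach$ yields a solution of the new specification. Indeed, in round $2t+1$ each process knows its decoded inputs of round $t$ and all earlier decoded messages.

Conversely, a solution of the new specification obeys the format on all plays, since every finite input sequence extends to a fair one. Process $i$ can therefore simulate two new rounds in each old round. It uses the request bit $0$ in the even round and the actual bit in the odd round. Process~1 uses the actual command as its input in both rounds. The message of the other process in the even round is known, because it is the command or $\cm{go}$. Each resulting play is the decoding of a play of the given solution, so $\Phi_\mach$ is realized. Both translations preserve finite memory.

The new guarantees are again recognised by deterministic automata with three B\"uchi conditions. We finally require each process to include, in its private output, the state of its automaton at the beginning of the round. This state is a finite-state function of the local history, so neither notion of realizability changes. The initial state, the transitions and the B\"uchi conditions can now be written as $\theta$, $\square\psi$ and $\bigwedge_r\GF g_r$.
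\end{proof}

\section{Proofs for Sec.~\ref{sec:dec} -- Synthesis with One Liveness Assumption}

We repeatedly use that a sequence of words over a finite alphabet whose lengths tend to infinity has a convergent subsequence.

\restate{Lemma~\ref{lem:order}}{For every $d$ there are total preorders $\preceq_d$ on the sets $\{0,\dots,d\}^m$ with the following property. If $\chi$ is accepting, and $|u_{n+1}|=|u_n|+1$ and $u_n\chi_n\preceq_d u_{n+1}$ for all $n\geq n_0$, then some subsequence of $(u_n)$ converges to an accepting word.}

\begin{proof}
We use induction on $d$. For $d=0$ there is one word of each length, and the $u_n$ converge to the accepting word $0^\omega$.

Let $d>0$. For a word $u$, let $\mathit{last}(u)$ be the length of its longest prefix that ends in $d$, or $0$ if there is none. Let $\mathit{tail}(u)$ be the rest of $u$. Let $I(u)\in\{0,1\}^\omega$ have ones exactly at the positions where $u$ has the letter $d$. For words of equal length, define $u\preceq_d v$ as follows:
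\begin{itemize}
\item for odd $d$: $\mathit{last}(u)>\mathit{last}(v)$, or $\mathit{last}(u)=\mathit{last}(v)$ and $\mathit{tail}(u)\preceq_{d-1}\mathit{tail}(v)$;
\item for even $d$: $I(u)<_{\mathrm{lex}}I(v)$, or $I(u)=I(v)$ and $\mathit{tail}(u)\preceq_{d-1}\mathit{tail}(v)$.
\end{itemize}
We show that either the claim holds directly, or there is a $b$ such that for all large $n$,
\begin{equation}\label{eq:stable}
\chi_n\neq d,\qquad\mathit{last}(u_n)=b,\qquad\mathit{tail}(u_n)\chi_n\preceq_{d-1}\mathit{tail}(u_{n+1}).
\end{equation}

Let $d$ be odd. Since $\chi$ is accepting, $\chi_n\neq d$ for large $n$. Then $\mathit{last}(u_{n+1})\leq\mathit{last}(u_n\chi_n)=\mathit{last}(u_n)$. So $\mathit{last}(u_n)$ is eventually constant, and \eqref{eq:stable} follows.

Let $d$ be even. We have $I(u_n)\leq_{\mathrm{lex}}I(u_n\chi_n)\leq_{\mathrm{lex}}I(u_{n+1})$. If $I(u_n)$ is eventually constant, both inequalities are eventually equalities, and \eqref{eq:stable} follows. Otherwise, the non-decreasing sequence $I(u_n)$ converges to a word $\delta$ with $I(u_n)<_{\mathrm{lex}}\delta$ for all $n$. If $\delta$ had finitely many ones, some $I(u_n)$ would agree with $\delta$ on a prefix that contains all of them, which gives $I(u_n)\geq_{\mathrm{lex}}\delta$. So $\delta$ has infinitely many ones. The limit of any convergent subsequence of $(u_n)$ has the letter $d$ at these positions and is therefore accepting.

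It remains to treat \eqref{eq:stable}. By induction, a subsequence of the tails converges to an accepting word $v$. We pass to a further subsequence on which the first $b$ letters of $u_n$ form a fixed word $w$. It converges to the accepting word $wv$.
\end{proof}

\restate{Lemma~\ref{lem:merge}}{Let $A_2$ be a safety property or $X_2$ be trivial. For every $f_2$ there is a merged strategy $f'_2$ with $\Live(f'_2)\subseteq\Live(f_2)$ and $\Bad(f'_2)\subseteq\Bad(f_2)$.}

\begin{proof}
Let $\mathcal D$ use the colours $0,\dots,d$. For a history $h$, let $\mathit{col}(h)$ list the colours of the states reached after its letters. For $w\in\Pi^*$ and $p\in D$, consider the histories over $w$ that follow $f_2$ and lead to $p$. If there are any, let $r(w,p)$ be one whose colour word is $\preceq_d$-maximal. For a history $h$ over $w$ that leads to $p$, define
\[f'_2(h,c,x):=f_2(r(w,p),c,x).\]
If $r(w,p)$ is undefined, $f'_2$ gives a fixed answer. This strategy is merged.

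Let $\rho=\rho(0)\rho(1)\cdots$ follow $f'_2$, and let $\pi$ be its public word. Let $p_0p_1\cdots$ be the run of $\mathcal D$ on $\rho$, and let $\chi_n$ be the colour of $p_{n+1}$. We claim that $r_n:=r(\pi_0\cdots\pi_{n-1},p_n)$ is defined for all $n$, and that
\[\mathit{col}(r_n)\chi_n\preceq_d\mathit{col}(r_{n+1}).\]
Indeed, $r_0$ is the empty word. If $r_n$ is defined, then $r_n\rho(n)$ follows $f_2$, lies over $\pi_0\cdots\pi_n$ and leads to $p_{n+1}$. It is thus a candidate for $r_{n+1}$.

If $X_2$ is trivial, at most one history over each public word follows $f_2$. Then $r_{n+1}=r_n\rho(n)$ for all $n$, so $\rho$ follows $f_2$, and both inclusions hold.

Now let $A_2$ be a safety property. The limit of any convergent subsequence of $(r_n)$ lies over $\pi$ and follows $f_2$. If $\rho\in A_2$, all prefixes of $\rho$ are viable. Since $r_n$ leads to the same state as the prefix of length $n$, all $r_n$ are viable as well. So all prefixes of such a limit are viable, the limit lies in $A_2$, and $\pi\in\Live(f_2)$.

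If $\rho\in A_2\setminus G_2$, then $\chi$ is accepting. By Lemma~\ref{lem:order}, the words $\mathit{col}(r_n)$ converge to an accepting word along some subsequence. Along a further subsequence, the $r_n$ converge too. Their limit is accepted by $\mathcal D$, so $\pi\in\Bad(f_2)$.
\end{proof}

\restate{Theorem~\ref{thm:dec}}{Realizability is decidable if $A_2$ is a safety property or $X_2$ is trivial. In these cases, every realizable specification has a finite-state solution, which can be computed.}

\begin{proof}
By \eqref{eq:split} and Lemma~\ref{lem:merge}, it suffices to consider merged strategies for process~2. Let $L_2$ be the finite set of functions $D\times C\times X_2\to M_2\times Y_2$. The merged strategies $f_\lambda$ correspond to the labellings $\lambda:\Pi^*\to L_2$.

A finite automaton that reads a word $\rho_2$ over $\pi$ together with $\lambda[\pi]$ can check that $\rho_2$ follows $f_\lambda$. By closure under projection, $\pi\in\Live(f_\lambda)$ and $\pi\in\Bad(f_\lambda)$ are $\omega$-regular properties of $(\pi,\lambda[\pi])$, and their automata do not depend on $\lambda$. We can therefore build a DPA $\mathcal P$ over $\Lambda_1\times L_2$, with state set $P$, that accepts $(\rho_1,\lambda[\pi])$ iff $\rho_1\notin A_1$ or \eqref{eq:split} holds for $f_\lambda$. Here $\pi$ is the public word of $\rho_1$.

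For fixed $\lambda$, consider the following parity game with main vertices $\Pi^*\times P$. At $(w,p)$, the opponent picks $(c,x_1)$, process~1 picks $(m_1,y_1)$, and the opponent picks $m_2$. The game moves to the word $w\cdot(c,m_1,m_2)$ and the state that $\mathcal P$ reaches from $p$ on the resulting local letter and $\lambda(w)$. The colours are those of $\mathcal P$. A strategy $f_1$ wins this game iff $(f_1,f_\lambda)$ realizes the specification. By Theorem~\ref{thm:positional}, we may assume that $f_1$ is given by a labelling $\mu:\Pi^*\to L_1$, where $L_1$ is the finite set of functions $P\times C\times X_1\to M_1\times Y_1$.

Let $V\subseteq(\Pi\times L_1\times L_2)^\omega$ consist of all $(\pi,\alpha,\beta)$ such that $\mathcal P$ accepts $(\rho_1,\beta)$ for every $\rho_1$ over $\pi$ whose answers are those prescribed by $\alpha$ along the run of $\mathcal P$. The complement of $V$ is a projection of an $\omega$-regular language, so $V$ is effectively $\omega$-regular. The specification is realizable iff there are $\mu$ and $\lambda$ with $(\pi,\mu[\pi],\lambda[\pi])\in V$ for all $\pi$. Theorem~\ref{thm:church} decides this and provides a finite automaton for $(\mu,\lambda)$. Its products with $\mathcal P$ and with $\mathcal D$ give finite-state strategies for the two processes.
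\end{proof}

\section{Proofs for Sec.~\ref{sec:class} -- A Classification of Two-Process Architectures}

\restate{Theorem~\ref{thm:class}}{For input assumptions, realizability is undecidable iff both private inputs and both channels are present. For arbitrary local assumptions, it is undecidable iff both private inputs are present together with a common input or both channels. In the undecidable cases, finite-state realizability is also undecidable. In the other cases, finite-state strategies suffice.}

\begin{proof}
We first treat the decidable cases. If some process has no private input, Theorem~\ref{thm:dec} applies, after exchanging the processes if necessary. In the remaining decidable cases a channel is missing, and by symmetry we may assume that $M_2$ is trivial. We write $\top$ for the language of all words.

\proofsubparagraph*{Input Assumptions and a Missing Channel}
Let $A'_1$ be the set of words in $A_1$ whose sequence of common inputs also occurs in some word of $A_2$. Let $\Phi'=(A'_1,\top,G_1,A_2\to G_2)$. Every play that satisfies $\Phi'$ satisfies $\Phi$.

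Conversely, let $(f_1,f_2)$ realize $\Phi$, and let $(\rho_1,\rho_2)$ be a play with $\rho_1\in A'_1$. If $\rho_2\in A_2$, then $\rho_2\in G_2$. Moreover, since $A_2$ is an input assumption, we can change the private inputs of process~2 so that $A_2$ holds. This does not change $\rho_1$, because $M_2$ is trivial. Hence $\rho_1\in G_1$. So $\Phi$ and $\Phi'$ have the same solutions, and Theorem~\ref{thm:dec} applies to $\Phi'$.

\proofsubparagraph*{No Common Input and a Missing Channel}
Let $\Phi'=(A_1,\top,G_1,A_2\to G_2)$ and $\Phi''=(\top,\top,\top,\neg A_2)$. Every solution of $\Phi'$ or $\Phi''$ is a solution of $\Phi$, and Theorem~\ref{thm:dec} applies to both. It remains to show that one of them is realizable if $\Phi$ is.

Let $(f_1,f_2)$ realize $\Phi$. A public word is now just a sequence of messages of process~1. Suppose that some public word $\pi$ is not in $\Live(f_2)$. Then $\Phi''$ is realized by $f_2$ and the strategy that sends $\pi$ regardless of its input. Otherwise $\Live(f_2)=\Pi^\omega$, and $(f_1,f_2)$ realizes $\Phi'$ by \eqref{eq:split}.

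\proofsubparagraph*{The Undecidable Cases}
With both private inputs and both channels, Theorem~\ref{thm:main} applies. With both private inputs and a common input, we translate $\Phi_\mach$ to an interface with trivial $M_1$ and $M_2$.

Each process writes its message to an additional private output. The common input gets two additional components $e_1,e_2\in\{\cm{go},\cm{stop}\}$. The assumption of process $i$ is $\GF a_i$, together with the safety property that $e_i$ is $\cm{go}$ in round $0$ and, in round $t+1$, equals the message that process $i$ wrote in round $t$. Its guarantee is $G_i$, where the two messages of round $t$ are read from $e_1$ and $e_2$ in round $t+1$. All these properties are local and $\omega$-regular.

Plays that violate one of the two safety properties satisfy the new specification. The other plays correspond one-to-one to plays of the original interface, and in each round each process has the same information in both. Solutions therefore translate in both directions, and finite memory is preserved. The claim follows from Proposition~\ref{prop:reduction} and Theorem~\ref{thm:minsky}.
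\end{proof}

\end{document}
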